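\documentclass[twoside,letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Partial Galois cohomology: a long exact sequence]{Partial Galois cohomology: a long exact sequence and its globalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{claim}[teo]{Claim}
\numberwithin{equation}{section}

\newcommand{\af}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\f}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ot}{\otimes}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\PicS}{\mathbf{PicS}}
\newcommand{\Inv}{\mathbf{Inv}}
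\newcommand{\Cl}{\mathbf{Cl}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cls}{cls}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\newcommand{\p}{\noindent{\bf Proof. }}
\newcommand{\cua}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{abstract}
For a unital partial action of an arbitrary group $G$ on a commutative ring we construct an infinite exact sequence. For a partial Galois extension it begins with the seven-term sequence of Dokuchaev, Paques and Pinedo. Restriction identifies it with the sequence of the enveloping action, for all partial actions of $G$, if and only if $G$ is countable. For uncountable $G$ we find exactly the degrees in which all partial cocycles have a globalization, and those in which globalizations are unique up to coboundaries.
\end{abstract}

\maketitle

\section{Introduction}

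Galois extensions of commutative rings go back to M. Auslander and O. Goldman \cite{AG}. To such an extension S. U. Chase, D. K. Harrison and A. Rosenberg \cite{CHR} attached a seven-term exact sequence, which links Galois cohomology with the Picard and Brauer groups. T. Kanzaki \cite{K} described its maps by means of generalized crossed products, and Y. Miyashita \cite{Mi} removed the Galois hypothesis; see \cite{AnGi} for a recent version. Infinite sequences of the same type were found by O. E. Villamayor and D. Zelinsky \cite{VZ} and by A. Hattori \cite{Ha}, and M. Takeuchi \cite{Ta} derived them from a mapping cone.

For partial actions, Galois theory was developed in \cite{DFP} and group cohomology in \cite{DK}. Given a partial Galois extension $R\supseteq R^\af$ with finite group $G$, M. Dokuchaev, A. Paques and H. Pinedo \cite{DPP} constructed the homomorphisms
\begin{equation}\label{seven}
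\begin{split}
H^1(G,\af,R)&\xrightarrow{\f_1}\Pic(R^\af)\xrightarrow{\f_2}\PicS(R)^{\af^*}\cap\Pic(R)\xrightarrow{\f_3}H^2(G,\af,R)\\
&\xrightarrow{\f_4}B(R/R^\af)\xrightarrow{\f_5}H^1(G,\af^*,\PicS(R))\xrightarrow{\f_6}H^3(G,\af,R).
\end{split}
\end{equation}
Together with I. Rocha they then proved exactness \cite{DPPR}. A partial analogue of Miyashita's sequence, for arbitrary groups and possibly non-commutative rings, appeared in \cite{DoRo} and was compared with \eqref{seven} in \cite{DPR}. These partial sequences all end at $H^3$.

Our first aim is to continue \eqref{seven} through all degrees. For every unital partial action of any group on a commutative ring we obtain an exact sequence
\begin{equation*}
\begin{split}
\cdots\to H^n(G,\af,R)\to\HH^n(G,\af,R)&\to H^{n-1}(G,\af^*,\PicS(R))\\
&\to H^{n+1}(G,\af,R)\to\cdots
\end{split}
\end{equation*}
(Theorem~\ref{long}). In the Galois case its first seven terms and first six maps are those of \eqref{seven} (Theorem~\ref{galois}). The proof does not use \cite{DPPR}.

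Our second aim is to decide when this sequence is a classical one. The partial action has an enveloping action on a ring $T$, and restriction maps the sequence of the latter to ours. We prove that \emph{restriction is an isomorphism for all unital partial actions of $G$ if and only if $G$ is countable} (Theorem~\ref{main}). In particular, \eqref{seven} is isomorphic to the Chase-Harrison-Rosenberg sequence of $T\supseteq T^G$. For uncountable $G$ we locate the failure exactly. Let $\kappa(G)$ be the least integer $m\geq0$ with $|G|\leq\aleph_m$, or $\infty$ if there is none, and let $\M(T)$ be the multiplier ring of $T$. Then, for $n\geq1$, the restriction
$$\rho^n\colon H^n(G,\U(\M(T)))\to H^n(G,\af,R)$$
is always surjective if and only if $n>\hd G+\kappa(G)$, and always injective if and only if $n=1$ or $n>\cd G$. Here $\hd$ and $\cd$ are the integral homological and cohomological dimensions.

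The map $\rho^n$ was studied by M. Dokuchaev, M. Khrypchenko and J. J. Sim\'on \cite{DKS}, following the work \cite{DES} on twisted partial actions. They proved it bijective when $R$ is a product of indecomposable rings, and our examples show that this hypothesis cannot simply be dropped. For the cohomology of modules over the partial group algebra, E. Jerez \cite{J} obtained a spectral sequence starting from ordinary cohomology and proved that it collapses for countable groups. Proposition~\ref{positive}(i) below is his result in our setting. The construction in Section~\ref{seclong} adapts the mapping cone method of Hattori and Takeuchi. The idea that the index of $\aleph_m$ is measured by a homological dimension comes from the work of R. S. Pierce \cite{Pi} and B. L. Osofsky \cite{Os}.

Section~\ref{prelim} collects the facts we quote. The long sequence is built in Section~\ref{seclong} and matched with \eqref{seven} in Section~\ref{secseven}. Section~\ref{secenv} contains the positive results on restriction, and Section~\ref{secunc} shows that they are sharp.

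Unless otherwise stated, rings have an identity element, which may be zero, and $R$ is commutative. We write $\U(S)$ for the unit group of a ring $S$, and f.g.p. for finitely generated projective. An invertible module is a f.g.p. module of rank one.

\section{Preliminaries}\label{prelim}

\subsection{Partial cohomology with coefficients in a functor}
Let $\af=(D_g,\af_g)_{g\in G}$ be a unital partial action of a group $G$ on $R$, with $D_g=R1_g$. We put ${}^gr=\af_g(r1_{g^{-1}})$, so that ${}^g({}^hr)=1_g\,{}^{gh}r$, and
$$D_{(g_1,\dots,g_n)}=D_{g_1}D_{g_1g_2}\cdots D_{g_1\cdots g_n}.$$
For $n=0$ this ring is $R$.

A \emph{coefficient functor} is a functor $F$ from commutative rings to abelian groups which preserves finite products. For such an $F$ let
$$C^n(F)=\prod_{(g_1,\dots,g_n)\in G^n}F(D_{(g_1,\dots,g_n)}),$$
and define $(\de f)(g_1,\dots,g_{n+1})$ as
$${}^{g_1}f(g_2,\dots,g_{n+1})\prod_{i=1}^nf(g_1,\dots,g_ig_{i+1},\dots,g_{n+1})^{(-1)^i}\,f(g_1,\dots,g_n)^{(-1)^{n+1}}.$$
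The first factor is carried into $F(D_{(g_1,\dots,g_{n+1})})$ by the homomorphism $r\mapsto{}^{g_1}r$, and the others by the projections onto $D_{(g_1,\dots,g_{n+1})}$. These ring homomorphisms satisfy the cosimplicial identities, so $C^\bullet(F)$ is a complex. We denote its cohomology by $H^n(F)$.

By definition $H^n(\U)=H^n(G,\af,R)$. Next, recall from \cite{DPP} that $\PicS(R)$ is the union of the groups $\Pic(Re)$, where $e$ runs over the idempotents of $R$. The unit group of $[Re]\PicS(R)$ is $\Pic(Re)$, and $\af_g^*$ is base change along $\af_g$. Therefore
$$H^n(\Pic)=H^n(G,\af^*,\PicS(R)),\qquad H^0(\Pic)=\PicS(R)^{\af^*}\cap\Pic(R).$$

\subsection{Partial Galois extensions and Azumaya algebras}
Let $G$ be finite and let $R\supseteq k=R^\af$ be a partial Galois extension. By \cite[Theorems 4.1 and 4.2]{DFP}, $R$ is a faithfully projective separable $k$-algebra, and
\begin{equation}\label{Re}
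R^e=R\ot_kR\to\prod_{g\in G}D_g,\qquad x\ot y\mapsto(x\,{}^gy)_g,
\end{equation}
is an isomorphism. Moreover, $R\ot_kM^G\cong M$ for every $R\star_\af G$-module $M$, where $M^G=\{m\mid(1_g\de_g)m=1_gm\text{ for all }g\}$. By faithful flatness, $M\mapsto M^G$ and $R\ot_k-$ are inverse equivalences.

We shall use the following standard facts \cite{AG,DI,KO}.
\begin{itemize}
\item[(A1)] A module over a separable $k$-algebra is projective if it is projective over $k$. A f.g.p. module over a commutative ring $S$ is invertible if its endomorphism ring is $S$.
\item[(A2)] Every class in $B(R/k)$ contains an algebra $A\supseteq R$ with $C_A(R)=R$. Such an $A$ is a faithfully projective left $R$-module, and $R\ot_kA^{\rm op}\cong\End_R(A)$.
\item[(A3)] An Azumaya $k$-algebra $A$ has trivial class if and only if $A\cong\End_k(L)$ with $L$ faithfully projective. If $e\in A$ is idempotent and $eAe$ is faithful over $k$, then $[eAe]=[A]$.
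\item[(A4)] A homomorphism between Azumaya $k$-algebras of equal rank is bijective. The Azumaya property descends along faithfully flat extensions.
\end{itemize}

\subsection{Enveloping actions}
Let $G$ again be arbitrary. By \cite[Theorem 4.5]{DE}, $\af$ has an enveloping action, unique up to isomorphism. This is an action $\beta$ of $G$ on a commutative ring $T$, possibly without identity, such that $R$ is an ideal of $T$, $T=\sum_g\beta_g(R)$, $D_g=R\cap\beta_g(R)$, and $\beta_g$ extends $\af_g$. Put $\e_g=\beta_g(1_R)$, so that $1_g=\e_1\e_g$. For finite $E\subseteq G$ let $\e_E$ be the join of the idempotents $\e_g$, $g\in E$. Then $\M(T)=\varprojlim_ET\e_E$. If $G$ is finite, then $T$ has an identity, and $T\supseteq T^G$ is Galois whenever $R\supseteq R^\af$ is partial Galois \cite{DFP}.

\subsection{Two facts on cardinalities}
Here $m\geq0$ and $q\geq1$ are integers.

\begin{lema}\label{osofsky}
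Over a ring of cardinality at most $\aleph_m$, a flat module of cardinality at most $\aleph_m$ has projective dimension at most $m+1$.
\end{lema}

Indeed, Lazard's construction \cite{La} presents the module as a direct limit of free modules over a directed set of cardinality at most $\aleph_m$. By \cite[Section 2]{Os}, such a limit raises the projective dimension by at most $m+1$.

\begin{lema}[Kuratowski \cite{Ku}]\label{free}
Let $|Y|\geq\aleph_q$, and let $\phi$ assign a finite subset of $Y$ to each $q$-element subset of $Y$. Then there is a $(q+1)$-element set $S\subseteq Y$ with $s\notin\phi(S\setminus\{s\})$ for all $s\in S$.
\end{lema}

\section{The sequence $H^n(\U)\to\HH^n\to H^{n-1}(\Pic)\to H^{n+1}(\U)$}\label{seclong}

For a commutative ring $S$ let $\widehat S=\prod_{\mathfrak p\in{\rm Spec}(S)}S_{\mathfrak p}$, which contains $S$. A homomorphism $\theta\colon S\to S'$ induces $\widehat\theta\colon\widehat S\to\widehat{S'}$ through the maps $S_{\theta^{-1}(\mathfrak q)}\to S'_{\mathfrak q}$. Put $\V(S)=\U(\widehat S)$. Let $\Inv(S)$ be the group of those $S$-submodules $J\subseteq\widehat S$ for which $JJ'=S$ for some submodule $J'$; the homomorphism $\theta$ sends $J$ to $S'\widehat\theta(J)$. Both $\V$ and $\Inv$ are coefficient functors. For $v\in\V(S)$ we write $\langle v\rangle=Sv$.

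\begin{lema}\label{four}
Let $J,J_1\in\Inv(S)$. Then $J$ is an invertible module, and multiplication gives $J\ot_SJ_1\cong JJ_1$. Every $S$-linear map $J\to J_1$ is multiplication by a unique element of $J^{-1}J_1$, which is a unit of $\widehat S$ if the map is surjective. The sequence of functors
\begin{equation}\label{fourterm}
1\to\U\to\V\xrightarrow{\langle\ \rangle}\Inv\xrightarrow{[\ ]}\Pic\to1
\end{equation}
is exact.
\end{lema}
\p Write $1=\sum x_iy_i$ with $x_i\in J$ and $y_i\in J^{-1}$. The $x_i$ and the multiplications by the $y_i$ form a dual basis, so $J$ is f.g.p. The multiplication $J\ot_S\widehat S\to\widehat S$ has the inverse $z\mapsto\sum x_i\ot y_iz$. By flatness $J\ot_SJ_1\cong JJ_1$, and in particular $J$ is invertible.

A linear map $\psi\colon J\to J_1$ is multiplication by $v=\sum\psi(x_i)y_i$. Since $J\widehat S=\widehat S=J_1\widehat S$, this $v$ is unique, and it is a unit if $vJ=J_1$. This gives exactness at $\Inv$, and exactness at $\U$ and $\V$ is clear.

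Let $P$ be an invertible module. Since $P$ is f.g.p., $P\ot_S\widehat S\cong\prod P_{\mathfrak p}\cong\widehat S$. Hence $P$ is isomorphic to a submodule $J\subseteq\widehat S$ for which $J\ot_S\widehat S\to\widehat S$ is bijective. Take a dual basis $(x_i,\psi_i)$ of $J$. Each $\psi_i$ extends $\widehat S$-linearly, so it is multiplication by some $y_i\in\widehat S$. Then $Jy_i\subseteq S$ and $\sum x_iy_i=1$, whence $J\in\Inv(S)$.

Finally, $[\ ]$ is natural, because $S'\ot_SJ\to S'\widehat\theta(J)$ is a surjection between invertible modules and hence is bijective.\cua

Put $C^{-1}(\Inv)=1$, and define
$$K^n=C^n(\V)\times C^{n-1}(\Inv),\qquad d(u,J)=\bigl(\de u,\,(\langle u\rangle\,\de J)^{-1}\bigr).$$
Then $d\circ d$ is trivial. We denote the cohomology of $K^\bullet$ by $\HH^n=\HH^n(G,\af,R)$. Thus $(u,J)$ is a cocycle when $\de u=1$ and $\langle u\rangle\,\de J=1$. There are chain maps
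$$\iota\colon C^n(\U)\to K^n,\ \ \omega\mapsto(\omega,1),\qquad\pi\colon K^n\to C^{n-1}(\Pic),\ \ (u,J)\mapsto[J]^{(-1)^{n-1}}.$$
Given a cocycle $f\in C^{n-1}(\Pic)$, Lemma~\ref{four} allows us to choose $J$ with $[J]=f$, and then $u\in C^n(\V)$ with $\langle u\rangle\,\de J=1$. Then $\de u$ has values in $\U$, and we set
\begin{equation}\label{tau}
\tau(\cls f)=\cls(\de u)^{-1}\in H^{n+1}(\U).
\end{equation}

\begin{teo}\label{long}
For every unital partial action of a group $G$ on a commutative ring $R$, the maps $\tau$ are well defined homomorphisms, and the infinite sequence
\begin{equation}\label{longseq}
\begin{split}
1&\to H^1(G,\af,R)\xrightarrow{\iota}\HH^1\xrightarrow{\pi}\PicS(R)^{\af^*}\cap\Pic(R)\\
&\xrightarrow{\tau}H^2(G,\af,R)\xrightarrow{\iota}\HH^2\xrightarrow{\pi}H^1(G,\af^*,\PicS(R))\\
&\xrightarrow{\tau}H^3(G,\af,R)\xrightarrow{\iota}\HH^3\xrightarrow{\pi}H^2(G,\af^*,\PicS(R))\xrightarrow{\tau}\cdots
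\end{split}
\end{equation}
is exact.
\end{teo}
\p Let $\mathcal P=\V/\U$, viewed as a subfunctor of $\Inv$. The quotient $\overline K^\bullet=K^\bullet/\iota C^\bullet(\U)$ has terms $C^n(\mathcal P)\times C^{n-1}(\Inv)$. By Lemma~\ref{four}, $\pi$ maps it onto $C^{\bullet-1}(\Pic)$, and the kernel has terms $C^n(\mathcal P)\times C^{n-1}(\mathcal P)$. A cocycle of this kernel has the form $(\de b^{-1},b)=d(b^{-1},1)$, so the kernel is acyclic. Hence $\pi$ induces $H^n(\overline K^\bullet)\cong H^{n-1}(\Pic)$, and $H^0(\overline K^\bullet)=1$.

Now take the cohomology sequence of $1\to C^\bullet(\U)\to K^\bullet\to\overline K^\bullet\to1$. A pair $(u,J)$ as in \eqref{tau} satisfies $d(u,J)=(\de u,1)$. Thus in each degree the connecting homomorphism is $\tau$ or its pointwise inverse, and these have the same kernel and image.\cua

Observe that this argument applies, functorially, to any exact sequence of four cochain complexes of the shape \eqref{fourterm}.

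\section{The first seven terms and the homomorphisms $\f_1,\dots,\f_6$}\label{secseven}

The partial action extends to $\widehat R$, with ideals $\widehat R1_g=\widehat{D_g}$, and we use the notation ${}^gx$ there too.

\subsection{The group $\HH^1$}
A cocycle $(u,J)\in K^1$ consists of $J\in\Inv(R)$ and a $1$-cocycle $u$ such that $u(g)\,{}^gJ=1_gJ$. Therefore
\begin{equation}\label{module}
(r\de_g)x=r\,u(g)\,{}^gx,\qquad r\in D_g,\ x\in J,
\end{equation}
makes $J$ an $R\star_\af G$-module.

\begin{prop}\label{H1}
For any $G$ and $\af$, formula \eqref{module} identifies $\HH^1$ with the set of isomorphism classes of $R\star_\af G$-modules which are invertible over $R$. The product corresponds to the tensor product over $R$ with the diagonal action.
\end{prop}
\p Take such a module. By Lemma~\ref{four} we may assume that it is some $J\in\Inv(R)$. The element $1_g\de_g$ annihilates $(1-1_{g^{-1}})J$ and induces an $\af_g$-semilinear bijection $1_{g^{-1}}J\to1_gJ$. So it acts as $x\mapsto u(g)\,{}^gx$ for a unique $u(g)\in\V(D_g)$, and the module axioms give $\de u=1$.

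An $R$-isomorphism $J\to J'$ is multiplication by some $v\in\V(R)$. It is $R\star_\af G$-linear exactly when $u'(g)\,{}^gv=v\,u(g)$ for all $g$, that is, when $(u',J')=(u,J)\,d(v^{-1},1)$. The last assertion follows from $J\ot_RJ'\cong JJ'$.\cua

\subsection{The group $\HH^2$}
A cocycle $(u,J)\in K^2$ satisfies $\de u=1$ and
\begin{equation}\label{JJ}
u(g,h)\,J_g\,{}^gJ_h=1_gJ_{gh}.
\end{equation}
As in Kanzaki's construction, it defines an associative ring
$$\Delta(u,J)=\bigoplus_{g\in G}J_g\de_g,\qquad(x\de_g)(y\de_h)=x\,{}^gy\,u(g,h)\de_{gh}.$$
The cocycle conditions give $u(1,h)=u(1,1)1_h$, $u(g,1)={}^gu(1,1)$ and $J_1=Ru(1,1)^{-1}$. Hence $r\mapsto ru(1,1)^{-1}\de_1$ identifies $R$ with the component of degree $1$, the identity of $R$ is that of $\Delta(u,J)$, and
$$r(x\de_g)=rx\de_g,\qquad(x\de_g)r={}^gr\,x\de_g.$$

In the rest of this section $G$ is finite and $R\supseteq k=R^\af$ is a partial Galois extension. Then $\Delta=\Delta(u,J)$ is a $k$-algebra, and $R^e$ acts on $J_g\de_g$ through the factor $D_g$ of \eqref{Re}. So $\Delta$ is an invertible $R^e$-module and $C_\Delta(R)=R$.

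\begin{prop}\label{H2}
The rule $\cls(u,J)\mapsto[\Delta(u,J)]$ is an isomorphism $\HH^2\to B(R/k)$.
\end{prop}

We prove this in four steps. Ranks are regarded as functions on ${\rm Spec}(k)$, and $m$ denotes the rank of $R$.

\begin{claim}
$\Delta$ is an Azumaya $k$-algebra of rank $m^2$, split by $R$.
\end{claim}

Being invertible over $R^e$, the module $\Delta$ is f.g.p. of rank $m$ over $R$ and of rank $m^2$ over $k$. Consider the map $R\ot_k\Delta^{\rm op}\to\End_R(\Delta)$. Its image contains the projections onto the components, since these come from $R^e$. Every $R$-linear map $J_g\to J_{gh}$ is multiplication by an element of $J_g^{-1}J_{gh}$, which equals $u(g,h)\,{}^gJ_h$ by \eqref{JJ}. It is therefore induced by right multiplication by some $y\de_h$. So our map is onto. Both sides are f.g.p. over $R$ of rank $m^2$, so it is bijective, and (A4) applies.

\begin{claim}\label{hom}
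The rule gives a well defined homomorphism $\HH^2\to B(R/k)$.
\end{claim}

Let $\Delta'=\Delta(u',J')$ and $A=\Delta\ot_k\Delta'$. Let $e=\sum x_i\ot y_i\in R^e\subseteq A$ be the idempotent of the factor $D_1$ in \eqref{Re}. Then $eA$ is the tensor product of the left $R$-modules $\Delta$ and $\Delta'$, that is, $eA\cong\bigoplus_{g,h}J_gJ'_h$. Right multiplication by $e$ acts on the summand indexed by $(g,h)$ as the scalar
$$\sum_i{}^gx_i\,{}^hy_i={}^g\Bigl(\sum_ix_i\,{}^{g^{-1}h}y_i\Bigr),$$
which is $1_g$ if $g=h$ and $0$ otherwise. Consequently $e(x\de_g\ot x'\de_g)\mapsto xx'\de_g$ is an algebra isomorphism $eAe\to\Delta(uu',JJ')$. By (A3), the rule is multiplicative on cocycles.

Now let $(u,J)=d(v,L)$, so that $u=\de v$ and $v(g)J_g\,{}^gL=1_gL$. Then $(x\de_g)l=x\,v(g)\,{}^gl$ makes $L$ a $\Delta$-module, extending its $R$-module structure. As $L$ has rank $m$ over $k$, (A4) gives
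\begin{equation}\label{end}
\Delta(d(v,L))\cong\End_k(L).
\end{equation}
Thus coboundaries go to the trivial class.

\begin{claim}
The homomorphism is injective.
\end{claim}

Suppose that $\Delta\cong\End_k(L)$ with $L$ faithfully projective. By (A1), $L$ is f.g.p. over $R$, and it is invertible because $\End_R(L)=C_\Delta(R)=R$. We may assume that $L\in\Inv(R)$. Put $(u^0,J^0)=d(1,L)$. By \eqref{end} there is an isomorphism $\Delta(u,J)\to\Delta(u^0,J^0)$ which is the identity on $R$. It is $R^e$-linear, so it preserves the components and has the form $x\de_g\mapsto x\,v(g)\de_g$ with $v\in C^1(\V)$. Then $J^0=\langle v\rangle J$, and multiplicativity gives $u=u^0\,\de v$. Hence $(u,J)=(u^0,J^0)\,d(v,1)$ is a coboundary.

\begin{claim}
Every algebra $A$ as in {\rm(A2)} is isomorphic over $R$ to some $\Delta(u,J)$. In particular, the homomorphism is surjective.
\end{claim}

By (A1), $A$ is f.g.p. over $R^e$. Its endomorphism ring over $R^e$ is the centralizer of $R\ot_kR$ in $\End_k(A)=A\ot_kA^{\rm op}$. Since $A$ and $R$ are flat over $k$, this centralizer is $C_A(R)\ot_kC_A(R)=R^e$. Thus $A$ is an invertible $R^e$-module, and \eqref{Re} gives
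$$A=\bigoplus_gA_g,\qquad A_g=\{a\in A\mid ar={}^gr\,a\text{ for all }r\in R\},$$
where $A_g$ is an invertible left $D_g$-module. Clearly $A_1=R$ and $A_gA_h\subseteq1_gA_{gh}$.

The set $A_gA$ is stable under $R\ot_kA^{\rm op}=\End_R(A)$. By Morita theory it equals $\mathfrak aA$ for an ideal $\mathfrak a$ of $R$. Then $A_g=\mathfrak aA_g$, which forces $1_g\in\mathfrak a$. Therefore $A_gA=1_gA$, and so $A_gA_h=1_gA_{gh}$.

Using Lemma~\ref{four}, write $A_g=J_g\de_g$ with $J_g\in\Inv(D_g)$. The map $x\de_g\ot y\de_h\mapsto x\,{}^gy$ identifies $A_g\ot_RA_h$ with $J_g\,{}^gJ_h$. So the product of $A$ yields a linear surjection $J_g\,{}^gJ_h\to1_gJ_{gh}$, which is multiplication by a unique $u(g,h)\in\V(D_gD_{gh})$. Thus \eqref{JJ} holds, and associativity gives $\de u=1$. This completes the proof of Proposition~\ref{H2}.\cua

\subsection{The six homomorphisms}

\begin{teo}\label{galois}
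For a partial Galois extension there are isomorphisms $\HH^1\cong\Pic(R^\af)$ and $\HH^2\cong B(R/R^\af)$ under which the first seven terms of \eqref{longseq}, together with the maps between them, become the sequence \eqref{seven}.
\end{teo}
\p By Proposition~\ref{H1} and descent, $\cls(u,J)\mapsto[J^G]$ is an isomorphism $\HH^1\to\Pic(k)$. The second isomorphism is that of Proposition~\ref{H2}. We compare our maps with the definitions in \cite{DPP}.

\emph{The maps $\f_1$, $\f_2$, $\f_4$.} The module attached to $\iota(f)=(f,R)$ is the module $R_f$ of \cite{DPP}, and $\f_1(\cls f)=[R_f^G]$. Since $J\cong R\ot_kJ^G$, the first map $\pi$ is $\f_2$. Since $\Delta(\omega,1)=R\star_{\af,\omega}G$, the second map $\iota$ is $\f_4$.

\emph{The map $\f_3$.} For an invariant class $[J]$ one chooses $\af_g$-semilinear bijections $\psi_{g^{-1}}\colon1_{g^{-1}}J\to1_gJ$. Then $\f_3([J])$ is the class of the scalars $\psi_{(gh)^{-1}}(\psi_{g^{-1}}\psi_{h^{-1}})^{-1}$. With $u$ as in \eqref{tau} we may take $\psi_{g^{-1}}(x)=u(g)\,{}^gx$. The scalar is then $(\de u)(g,h)^{-1}$, so $\f_3=\tau$.

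\emph{The map $\f_5$.} The bimodule ${}_g(D_{g^{-1}})_I$ of \cite{DPP} is isomorphic to $D_g\de_g$ via $\af_g$. Thus $\f_5([A])$ is the class of $g\mapsto[M^{(g)}]$, where the $D_g$-module $M^{(g)}$ is determined by an isomorphism of $R$-$A$-bimodules
$$D_g\de_g\ot_RA\cong M^{(g)}\ot_RA.$$
For $A=\Delta(u,J)$, multiplication gives $J_g\de_g\ot_RA\cong1_gA$, by \eqref{JJ}. Tensoring on the left with $J_g^{-1}$ shows that $M^{(g)}\cong J_g^{-1}$. This agrees with $\pi(u,J)=[J]^{-1}$.

\emph{The map $\f_6$.} Let $f$, $J$ and $u$ be as in \eqref{tau}, with $n=2$. The class $\Phi_f(g)$ of \cite{DPP} is represented by the bimodule $J_g\de_g$. As the isomorphisms $\chi_{g,h}\colon J_g\de_g\ot_RJ_h\de_h\to1_gJ_{gh}\de_{gh}$ we may take $x\de_g\ot y\de_h\mapsto x\,{}^gy\,u(g,h)\de_{gh}$. Then $\f_6(\cls f)$ is the class of the automorphisms
$$\chi_{gh,l}(\chi_{g,h}\ot{\rm id})\bigl(\chi_{g,hl}({\rm id}\ot\chi_{h,l})\bigr)^{-1},$$
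where we suppress the canonical identifications that move idempotents across tensor factors. This automorphism is multiplication by
$$u(g,h)\,u(gh,l)\,{}^gu(h,l)^{-1}u(g,hl)^{-1}=(\de u)(g,h,l)^{-1}.$$
Hence $\f_6=\tau$.\cua

\section{The enveloping sequence and the homomorphism $\rho$}\label{secenv}

From now on $G$ is arbitrary, and abstract modules are written additively.

\subsection{A ring which acts on all coefficients}
Let $\Om$ be the set of subsets of $G$, with the product topology of $\{0,1\}^G$. For a $G$-module $M$ let $\mathcal C(\Om,M)$ be the group of locally constant functions $\Om\to M$, with $(gx)(W)=g\,x(g^{-1}W)$. The ring $\E=\mathcal C(\Om,\Z)$ is freely generated by the commuting idempotents $e_g$, where $e_g$ is the indicator function of $\{W\mid g\in W\}$. Let $\La=\E\rtimes G$ be the skew group ring. A $\La$-module is thus a $G$-module with commuting idempotent endomorphisms $e_g$ such that $he_gh^{-1}=e_{hg}$.

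Let $I=\sum_g\E e_g$. Evaluation at $\emptyset$ gives an exact sequence of $\La$-modules
\begin{equation}\label{IEZ}
0\to I\to\E\to\Z\to0.
\end{equation}
For finite $E\subseteq G$ put $e_E=1-\prod_{g\in E}(1-e_g)$. We call a $\La$-module $N$ \emph{complete} if the natural map $N\to\Hom_\E(I,N)=\varprojlim_Ee_EN$ is bijective.

For a set $W$ let $C_n(W)$ be the free abelian group on $W^{n+1}$, with the usual boundary $\partial$. If $W\neq\emptyset$, the augmented complex $C_\bullet(W)\to\Z\to0$ is exact. For $\sigma=(g_0,\dots,g_n)\in G^{n+1}$ write $e_\sigma=e_{g_0}\cdots e_{g_n}$, and put
$$Q_n=\E\ot_\Z C_n(G),\qquad P_n=\bigoplus_{\sigma\in G^{n+1}}\E e_\sigma\ot\sigma\subseteq Q_n.$$
With the diagonal action of $G$, $Q_\bullet$ is a free $\La$-resolution of $\E$.

The subcomplex $P_\bullet$ is a projective resolution of $I$. Indeed, $P_n$ is a direct summand of $Q_n$. An element of $P_n$ is a locally constant function $x$ with $x(W)\in C_n(W)$ for all $W$. There is a finite $E$ such that $x$ is constant on each set $\{W\mid W\cap E=E'\}$, and its value there lies in $C_n(E')$. Similarly, an element of $I$ vanishes on the set with $E'=\emptyset$. So exactness follows from that of the augmented complexes $C_\bullet(E')$, $E'\neq\emptyset$.

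The complex $\Hom_\La(Q_\bullet,N)$ is the homogeneous standard complex of the $G$-module $N$. The complex $\Hom_\La(P_\bullet,N)$ consists of the equivariant functions $f$ with $f(\sigma)\in e_\sigma N$, and $(\de f)(\sigma)=e_\sigma f(\partial\sigma)$. Restriction from $Q_\bullet$ to $P_\bullet$ is the map
$$(\rho f)(\sigma)=e_\sigma f(\sigma).$$
It is surjective on cochains. Hence a cocycle is the restriction of a cocycle as soon as its class is the restriction of a class. By \eqref{IEZ}, the induced map lies in an exact sequence
\begin{equation}\label{ext}
\Ext^n_\La(\Z,N)\to H^n(G,N)\xrightarrow{\rho^n}\Ext^n_\La(I,N)\to\Ext^{n+1}_\La(\Z,N).
\end{equation}

\begin{prop}\label{positive}
Let $N$ be a $\La$-module.
\begin{itemize}
\item[(i)] If $G$ is countable and $N$ is complete, then every $\rho^n$ is bijective.
\item[(ii)] If $N$ is complete, then $\rho^0$ is bijective and $\rho^1$ is injective.
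\item[(iii)] If $n>\hd G+\kappa(G)$, then $\rho^n$ is surjective.
\end{itemize}
\end{prop}
\p (i) Enumerate $G=\{t_0,t_1,\dots\}$. Then $I=\bigoplus_i\E\,e_{t_i}\prod_{j<i}(1-e_{t_j})$ is projective over $\E$. Each $I\ot_\Z C_n(G)$ is a direct sum of copies of $\La\ot_\E I$, so $I\ot_\Z C_\bullet(G)$ is a projective $\La$-resolution of $I$. It contains $P_\bullet$, and the inclusion is therefore a homotopy equivalence. By completeness,
$$\Hom_\La(I\ot_\Z C_\bullet(G),N)=\Hom_G(C_\bullet(G),\Hom_\E(I,N))=\Hom_\La(Q_\bullet,N).$$

(ii) No nonzero element of $N$ is annihilated by $I$, so $\Hom_\La(\Z,N)=0$. Let $0\to N\to N'\to\Z\to0$ be exact. Since $I=I^2$ and $IN'\subseteq N$, we have $\Hom_\E(I,N')=\Hom_\E(I,N)=N$. The natural map $N'\to\Hom_\E(I,N')$ therefore splits the extension. Thus $\Ext^1_\La(\Z,N)=0$, and \eqref{ext} applies.

(iii) Here $h=\hd G$ and $\kappa=\kappa(G)$ are finite. The left $\La$-module $\Z G=\La/\La I$ is the direct limit of the projective modules $\La/\La e_E$, so it is flat. Hence flat $\Z G$-modules are flat over $\La$, and $\Z$ has flat dimension at most $h$ over $\La$. As $|\La|\leq\aleph_\kappa$, there is a free resolution of $\Z$ whose terms have cardinality at most $\aleph_\kappa$. Its $h$-th syzygy is flat, so by Lemma~\ref{osofsky} the projective dimension of $\Z$ is at most $h+\kappa+1$. The last group in \eqref{ext} therefore vanishes for $n>h+\kappa$.\cua

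\subsection{Restriction from the enveloping action}
For a coefficient functor $F$ put $F(T)=\varprojlim_EF(T\e_E)$. This has its usual meaning if $T$ has an identity, and $\U(T)=\U(\M(T))$ in general. The group $G$ acts on $F(T)$ through $\beta$. Since $F$ preserves finite products, $F(T\e_g)$ is a direct factor of $F(T)$, and we let $e_g$ be the projection onto it. Then $F(T)$ is a $\La$-module with $e_EF(T)=F(T\e_E)$, so it is complete.

For $\sigma=(1,g_1,g_1g_2,\dots,g_1\cdots g_n)$ we have $e_\sigma F(T)=F(D_{(g_1,\dots,g_n)})$. Evaluation at these tuples gives an isomorphism of complexes
\begin{equation}\label{ident}
\Hom_\La(P_\bullet,F(T))\cong C^\bullet(F).
\end{equation}
Under it, $\rho$ projects the value of an ordinary inhomogeneous cochain at $(g_1,\dots,g_n)$ onto $F(D_{(g_1,\dots,g_n)})$. For $F=\U$, a cocycle whose restriction is $w$ is exactly a \emph{globalization} of $w$ in the sense of \cite{DKS}. Thus $\rho^n$ is surjective when every partial $n$-cocycle has a globalization. It is injective when any two globalizations of the same partial cocycle are cohomologous.

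Let $\Cl(T)$ be the cokernel of $\V(T)\to\Inv(T)$. We obtain an exact sequence of $\La$-modules
\begin{equation}\label{fourT}
1\to\U(T)\to\V(T)\to\Inv(T)\to\Cl(T)\to1.
\end{equation}
Apply the construction of Section~\ref{seclong} to the ordinary cochain complexes of these modules. It yields a long exact sequence
$$\cdots\to H^n(G,\U(T))\to\HH^n(G,T)\to H^{n-1}(G,\Cl(T))\to H^{n+1}(G,\U(T))\to\cdots,$$
which we call the \emph{enveloping sequence}. The exact functor $\Hom_\La(P_\bullet,-)$ takes \eqref{fourT} to the sequence of complexes used in Theorem~\ref{long}. So $\rho$ is a morphism from the enveloping sequence to \eqref{longseq}.

\begin{teo}\label{countable}
If $G$ is countable, then $\Cl(T)=\Pic(T)$ and $\rho$ is an isomorphism from the enveloping sequence onto \eqref{longseq}. For a partial Galois extension, \eqref{seven} is isomorphic to the Chase-Harrison-Rosenberg sequence of $T\supseteq T^G$.
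\end{teo}
\p Enumerate $G=\{t_0,t_1,\dots\}$ and put $T_i=T\e_{t_i}\prod_{j<i}(1-\e_{t_j})$. Then $F(T)=\prod_iF(T_i)$ for every coefficient functor $F$, and Lemma~\ref{four} gives $\Cl(T)=\Pic(T)$. By Proposition~\ref{positive}(i) and \eqref{ident}, $\rho$ is bijective on the terms with coefficients in $\U$ and $\Pic$. The five lemma gives the same for the terms $\HH^n$. For finite $G$ the enveloping sequence is \eqref{longseq} for the global action $\beta$, so the last assertion follows from Theorem~\ref{galois} applied to $\af$ and to $\beta$.\cua

\section{Two families of partial actions and the exact range of globalization}\label{secunc}

\subsection{Realizing modules as units}
The next lemma is a familiar property of large products. We include a proof.

\begin{lema}\label{extend}
If $G$ is uncountable, then every locally constant function $x$ on $\Om\setminus\{\emptyset\}$ extends uniquely to a locally constant function on $\Om$.
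\end{lema}
\p The set $\{W\mid g\in W\}$ is compact. So there is a finite set $E_g\ni g$ such that, for $W\ni g$, the value $x(W)$ depends only on $W\cap E_g$. By the $\Delta$-system lemma there are an uncountable $Y\subseteq G$ and a finite $E$ with $E_g\cap E_h=E$ for distinct $g,h\in Y$. We may assume that $Y\cap E=\emptyset$. For distinct $g,h\in Y$ we then have $h\notin E_g$ and $g\notin E_h$, so $x(\{g\})=x(\{g,h\})=x(\{h\})$. Call this common value $v$.

Let $W\neq\emptyset$ be disjoint from $E$, and pick $t\in W$. The sets $E_g\setminus E$, $g\in Y$, are pairwise disjoint, so some $g\in Y$ satisfies $E_g\cap E_t\subseteq E$. Put $W'=(W\cap E_t)\cup\{g\}$. Then $W'\cap E_t=W\cap E_t$ and $W'\cap E_g=\{g\}$, whence $x(W)=x(W')=v$. So $x(\emptyset)=v$ defines the extension. It is unique because $\emptyset$ is not isolated.\cua

\begin{lema}\label{realize}
Let $G$ be uncountable. Let $M$ be a $G$-module with subgroups $M_W$, $\emptyset\neq W\subseteq G$, such that $gM_W=M_{gW}$, and put
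$$N=\{x\in\mathcal C(\Om,M)\mid x(W)\in M_W\text{ for all }W\neq\emptyset\}.$$
Then there is a unital partial action of $G$ on a commutative ring for which $N$ is a direct summand of the $\La$-module $\U(T)$.
\end{lema}
\p An element of $\varprojlim e_EN$ is a locally constant function on $\Om\setminus\{\emptyset\}$ whose value at $W$ lies in $M_W$. By Lemma~\ref{extend}, $N$ is complete, and so is $\E$. Form the commutative ring $S=\E\oplus N$ with $N^2=0$, on which $G$ acts by automorphisms. Restrict this action to the ideal $R=Se_1$. The result is a unital partial action with $T=\sum_gSe_g$. By completeness $\M(T)=\varprojlim Se_E=S$, so
$$\U(T)=\U(\E)\times(1+N).$$
The projection $e_g$ acts by $s\mapsto se_g+1-e_g$. Thus both factors are $\La$-submodules, and $1+N\cong N$.\cua

Since $\rho$ is natural, a failure of surjectivity or injectivity for $N$ gives the same failure for $\U(T)$.

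\subsection{Cocycles without a globalization}

\begin{prop}\label{notonto}
Let $G$ be uncountable and $1\leq n\leq\hd G+\kappa(G)$. Then $\rho^n$ is not surjective for some module $N$ as in Lemma~\ref{realize}.
\end{prop}
\p Take $M=C_{n-1}(G)$ and $M_W=\partial C_n(W)$. Let $w(\sigma)=e_\sigma\,\partial\sigma$ be the function equal to $\partial\sigma$ when $W$ contains all entries of $\sigma$, and to $0$ otherwise. Since $\partial\partial=0$, $w$ is a cocycle in $\Hom_\La(P_n,N)$.

Suppose that $w=\rho(u)$ for a $G$-linear map $u\colon C_n(G)\to N$ with $u\partial=0$. For $W\neq\emptyset$ define $u_W(c)=u(c)(W)$. Then
\begin{equation}\label{uW}
u_W\colon C_n(G)\to\partial C_n(W),\qquad u_W\partial=0,\qquad u_W=\partial\text{ on }C_n(W),
\end{equation}
and $u_W$ commutes with every $h\in G$ such that $hW=W$.

Write $n=p+q$ with $0\leq p\leq\hd G$ and $1\leq q\leq\kappa(G)$. There is a right $G$-module $L$ with $H_p(G,L)\neq0$. A cycle representing a nonzero class involves only finitely many elements of $G$. Hence there are a finitely generated subgroup $H$ and a cycle
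$$z=\sum_jl_j\ot\sigma_j\in L\ot_HC_p(H)$$
which is not a boundary in $L\ot_HC_\bullet(H)$. Let $Y$ be a set of representatives of the cosets $Hg$. Since $H$ is countable, $|Y|=|G|\geq\aleph_q$. We identify $G$ with $H\times Y$ as a left $H$-set.

For a set $X$ let $\underline X$ be the simplicial set whose $i$-simplices are the elements of $X^{i+1}$. Its chain complex is $C_\bullet(X)$, and $\underline G=\underline H\times\underline Y$. By the Eilenberg-Zilber theorem \cite[Chapter VIII, \S8]{ML}, the cross product
$$\times\colon C_\bullet(H)\ot C_\bullet(Z)\to C_\bullet(\underline H\times Z)$$
is a homotopy equivalence for each simplicial subset $Z\subseteq\underline Y$. The maps and homotopies are natural, so they are $H$-linear and compatible with inclusions.

Fix a linear order on $Y$ and an element $t\in Y$. For finite $S\subseteq Y$ let $[S]$ be the increasing tuple of its elements, and let $[t,S]$ be this tuple preceded by $t$. If $|S|=q$, then $\sigma_j\times[t,S]\in C_n(G)$. Each of the finitely many functions $u(\sigma_j\times[t,S])$ takes finitely many values. So there is a finite $\phi(S)\subseteq Y$ such that all these values lie in $C_{n-1}(H\phi(S))$. By Lemma~\ref{free} there is a set $S=\{s_0<\dots<s_q\}$ such that
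$$s_i\notin\phi(S_i),\qquad\text{where }S_i=S\setminus\{s_i\}.$$
Put $W=HS$ and $Z=\bigcup_i\underline{S_i}$.

\begin{claim}
The chain $z\times\partial[S]$ is a boundary in $L\ot_HC_\bullet(\underline H\times Z)$.
\end{claim}

The chain $u_W(\sigma_j\times[t,S_i])$ lies in $\partial C_n(HS)$ and in $C_{n-1}(H\phi(S_i))$. Since $S\cap\phi(S_i)\subseteq S_i$, it is a cycle of the augmented complex of $HS_i$. As $S_i\neq\emptyset$, we get
\begin{equation}\label{face}
u_W(\sigma_j\times[t,S_i])\in\partial C_n(HS_i).
\end{equation}
The map $u_W$ is $H$-linear, so it induces a map $\bar u$ on $L\ot_HC_n(G)$. Since $z$ is a cycle,
$$\partial(z\times[t,S])=(-1)^p\Bigl(z\times[S]-\sum_i(-1)^iz\times[t,S_i]\Bigr).$$
Applying $\bar u$ and using \eqref{uW}, we obtain
$$(-1)^pz\times\partial[S]=\partial(z\times[S])=\bar u(z\times[S])=\sum_i(-1)^i\bar u(z\times[t,S_i]).$$
The complex $C_\bullet(\underline H\times Z)$ is, in each degree, a direct summand of the $H$-module $C_\bullet(G)$. So $L\ot_HC_\bullet(\underline H\times Z)$ is a subcomplex of $L\ot_HC_\bullet(G)$. By \eqref{face} the right-hand side above is a boundary in this subcomplex, which proves the claim.

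\medskip

By the Eilenberg-Zilber theorem, $z\ot\partial[S]$ is then a boundary in $(L\ot_HC_\bullet(H))\ot C_\bullet(Z)$. Define $\lambda\colon C_{q-1}(Z)\to\Z$ by sending each permutation of $[S_0]$ to its sign and every other tuple to $0$, and let $\lambda$ be zero in the other degrees. Every $q$-simplex of $Z$ has a repeated entry, and $\lambda$ is alternating, so $\lambda\partial=0$. Hence ${\rm id}\ot\lambda$ commutes with the boundary maps. As $\lambda(\partial[S])=1$, it sends $z\ot\partial[S]$ to $z$. Thus $z$ is a boundary in $L\ot_HC_\bullet(H)$, a contradiction.\cua

\subsection{Globalizations which are not cohomologous}

\begin{prop}\label{notinj}
Let $G$ be uncountable and $2\leq n\leq\cd G$. Then $\rho^n$ is not injective for some module $N$ as in Lemma~\ref{realize}.
\end{prop}
\p Choose a $G$-module $L$ and a homogeneous $n$-cocycle $c$ with values in $L$ which is not a coboundary. Take an exact sequence $0\to L\to L^0\xrightarrow{\theta}L^1$ with $L^0$ and $L^1$ injective $G$-modules. Then $c=\de a$ for an $(n-1)$-cochain $a$ with values in $L^0$. The cochain $\theta a$ is a cocycle of positive degree, so $\theta a=\de b$ for an $(n-2)$-cochain $b$ with values in $L^1$.

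Let $G$ act diagonally on $L^1\ot_\Z\Z G$, and let $\epsilon\colon L^1\ot_\Z\Z G\to L^1$ be induced by the augmentation. Put
$$M=L^0\oplus(L^1\ot_\Z\Z G),\qquad M_W=\{(x,y)\mid y\in L^1\ot_\Z\Z W,\ \theta x=\epsilon y\}.$$
The constant functions with values in $L\oplus0$ give a $G$-map $j\colon L\to N$. Every $f\in N$ satisfies $f(\emptyset)=f(\{g\})$ for all but finitely many $g$, and $M_{\{g\}}\cap M_{\{h\}}=L\oplus0$ for $g\neq h$. So evaluation at $\emptyset$ is a $G$-linear retraction of $j$. Hence the class of $jc$ in $H^n(G,N)$ is nonzero.

Define the equivariant cochain $\tilde b(g_0,\dots,g_{n-2})=b(g_0,\dots,g_{n-2})\ot g_0$, and put $y=(a,\de\tilde b)$. Since $\epsilon\,\de\tilde b=\de b=\theta a$, we have $y(\sigma)\in M_W$ whenever $W$ contains the entries of $\sigma$. Therefore $\sigma\mapsto e_\sigma y(\sigma)$ belongs to $\Hom_\La(P_{n-1},N)$. As $\de y=(c,0)$, its coboundary is $\rho(jc)$. So $\rho^n$ annihilates the class of $jc$.\cua

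\subsection{The exact range}

\begin{teo}\label{main}
Let $G$ be a group. Restriction is an isomorphism from the enveloping sequence onto \eqref{longseq}, for all unital partial actions of $G$ on commutative rings, if and only if $G$ is countable. If $G$ is uncountable and $n\geq0$, then the map
$$\rho^n\colon H^n(G,\U(\M(T)))\to H^n(G,\af,R)$$
\begin{itemize}
\item[(i)] is surjective for all $(R,\af)$ if and only if $n=0$ or $n>\hd G+\kappa(G)$;
\item[(ii)] is injective for all $(R,\af)$ if and only if $n\leq1$ or $n>\cd G$.
\end{itemize}
\end{teo}
\p The conditions in (i) and (ii) are sufficient by Proposition~\ref{positive} and \eqref{ident}, together with the vanishing of $H^n(G,-)$ for $n>\cd G$. They are necessary by Lemma~\ref{realize} and Propositions~\ref{notonto} and~\ref{notinj}. In particular, for uncountable $G$ the map $\rho^1$ is not always surjective. The countable case is Theorem~\ref{countable}.\cua

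We can now say how far the sequence \eqref{longseq} extends.

\begin{cor}
Let $d=\max\{\cd G,\ \hd G+\kappa(G)\}$. The groups $H^n(G,\af,R)$, $H^n(G,\af^*,\PicS(R))$ and $\HH^{n+1}$ are trivial for $n>d$. For every integer $n$ with $1\leq n\leq d$ there is a unital partial action with $H^n(G,\af,R)\neq1$.
\end{cor}
\p The vanishing follows from Proposition~\ref{positive}(iii), \eqref{ident} and Theorem~\ref{long}. If $n\leq\cd G$, take a module $L$ with $H^n(G,L)\neq0$ and the global action on $R=\Z\oplus L$, where $L^2=0$. Otherwise $\kappa(G)\geq1$, because $\hd G\leq\cd G$, and Theorem~\ref{main}(i) applies.\cua

For example, a free group of rank $\aleph_m$, with $m$ finite, has nontrivial partial cohomology up to degree $m+1$ and no further.

Finally, we settle the corresponding question for the twisted partial actions of \cite{DES}. Here the ring $A$ need not be commutative, and the idempotents $1_g$ are central. By \cite[Theorem 4.1]{DES}, a unital twisted partial action $(\af,w)$ on $A$ is globalizable if and only if there are $\tilde w_{g,h}\in\U(A)$ with
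\begin{equation}\label{crit}
\tilde w_{g,h}1_g1_{gh}=w_{g,h},\qquad\af_g(\tilde w_{h,s}1_{g^{-1}})\,\tilde w_{g,hs}=1_g\,\tilde w_{g,h}\,\tilde w_{gh,s}
\end{equation}
for all $g,h,s\in G$. For commutative $A$, the same condition characterizes the partial $2$-cocycles which have a globalization \cite[Section 2]{DKS}.

\begin{cor}
All unital twisted partial actions of $G$ on unital rings are globalizable if and only if $G$ is countable.
\end{cor}
\p If $G$ is uncountable, then $\hd G\geq1$ and $\kappa(G)\geq1$. So Theorem~\ref{main}(i) gives a class in $H^2(G,\af,R)$ outside the image of $\rho^2$. Take a representative $w$ and multiply it by the coboundary of $g\mapsto w(1,1)^{-1}1_g$. The result is normalized, so it is a twisting, and \eqref{crit} has no solution for it.

Let $G=\{t_0=1,t_1,\dots\}$ be countable, and put $f_{g,i}=1_{gt_i}\prod_{j<i}(1-1_{gt_j})$. For fixed $g$ these are orthogonal central idempotents. Since $gt_i=1$ for some $i$, almost all of them vanish and their sum is $1$. Moreover $f_{g,0}=1_g$ and $\af_g(f_{h,j}1_{g^{-1}})=1_gf_{gh,j}$. The element
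$$\tilde w_{g,h}=\sum_{i,j}f_{g,i}\,f_{gh,j}\,w_{gt_i,\,t_i^{-1}ht_j}$$
is invertible, because $w_{gt_i,\,t_i^{-1}ht_j}\in\U(D_{gt_i}D_{ght_j})$. Its term with $i=j=0$ is $w_{g,h}$, which gives the first equality in \eqref{crit}. After multiplication by $1_gf_{gh,j}f_{ghs,l}$, the second equality becomes the same multiple of the cocycle identity of $w$ at $(g,\,ht_j,\,t_j^{-1}st_l)$. Summing over $j$ and $l$ completes the proof.\cua

\end{document}
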